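\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\rr{{\bf R}}
\def\ff{{\bf F}}
\def\calp{\mathcal{P}}
\def\mm{\mathfrak{M}}
\def\pp{\mathfrak{P}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Knot Signature Functions with Prescribed Alexander Module}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Seifert matrix $V$ determines a rational Alexander module and a signature function $\sigma(\omega)=\sign((1-\omega)V+(1-\bar\omega)V^T)$. We determine exactly which pairs of a module and a function arise from knots in $S^3$. There is no hypothesis on the Alexander polynomial, and the values of $\sigma$ at its roots are prescribed as well. Apart from a parity condition and an inequality for the jump and for the singular value at each root, the only obstructions are congruences modulo $4$, indexed by certain components of a graph whose vertices are factors of the Alexander polynomial. The same problem is solved for slice knots and for knots in all higher odd dimensions.

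As applications, we characterize the possible pairs of an Alexander polynomial and a signature function, and we compute the least genus, the least four--genus and the least unknotting number of a knot with a given signature function.
\end{abstract}

\maketitle

\section{Introduction}

Every knot $K\subset S^3$ has a {\it Seifert matrix}, a $2g\times 2g$ integral matrix $V$ with $\det(V-V^T)=1$, and every such matrix comes from a Seifert surface of genus $g$ \cite{se}. Let $S$ be the open upper half of the unit circle, oriented from $1$ to $-1$. For $\omega\in S$ we write $\sigma_K(\omega)$ and $\eta_K(\omega)$ for the signature and nullity of $V_\omega=(1-\omega)V+(1-\bar\omega)V^T$. No average is taken at singular points. The matrix $tV-V^T$ presents the {\it rational Alexander module} $H_K$ over $\Lambda=\qq[t,t^{-1}]$, which determines both $\eta_K$ and the Alexander polynomial.

Cha and Livingston \cite{cl} proved that the invariants $K\mapsto\sigma_K(\omega)$ are linearly independent, and that those for which $\omega$ is a root of an Alexander polynomial remain so on slice knots. Livingston \cite{li2} later characterized the two--sided averages of signature functions, by a construction that adds auxiliary factors to the Alexander polynomial. In this paper we find all the pairs $(H_K,\sigma_K)$.

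By a {\it step function} we mean a function $\sigma\colon S\to\zz$ that vanishes near $1$ and is even and locally constant off a finite set. It is determined by its {\it jump} and its {\it defect}, the integers
$$J(\alpha)=\tfrac12\big(\sigma(\alpha^+)-\sigma(\alpha^-)\big),\qquad D(\alpha)=\sigma^*(\alpha)-\sigma(\alpha),$$
where $\sigma^*(\alpha)$ is the average of the one--sided limits $\sigma(\alpha^\pm)$.

Let $\calp$ be the set of nonconstant irreducible $\delta\in\zz[t]$ with $\delta(1)=1$ and $\delta(0)\ne0$. Put $\delta^*(t)=t^{\deg\delta}\delta(t^{-1})$, and call $\delta$ {\it symmetric} if $\delta^*=\delta$. Let $S_\delta$ be the set of roots of $\delta$ in $S$; it is empty unless $\delta$ is symmetric. The rational Alexander module of a knot is a finite sum
\begin{equation}\label{module}
H=\bigoplus_{\delta\in\calp,\ n\ge1}(\Lambda/\delta^n)^{m(\delta,n)},\qquad m(\delta^*,n)=m(\delta,n).
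\end{equation}
Let $o(\delta)$ and $e(\delta)$ be the numbers of summands $\Lambda/\delta^n$ with $n$ odd and with $n$ even.

For symmetric $\delta$, let $\Pi(\delta)$ be the set of pairs $(p,h)$, with $p$ a prime and $h\in\ff_p[t]$ monic and irreducible, such that $\delta$ has a monic, irreducible, symmetric factor over $\qq_p$ that reduces modulo $p$ to a power of $h$. Given a finite set $X$ of symmetric elements of $\calp$, form a graph on $X$ by joining $\delta$ to $\delta'$ when $\Pi(\delta)\cap\Pi(\delta')\ne\emptyset$. A component $C$ is {\it rigid} if $\Pi(C)=\bigcup_{\delta\in C}\Pi(\delta)$ contains no pair $(p,t+1)$. Only primes dividing a resultant or a value $\delta(-1)$ need to be examined, so finding the rigid components is a finite computation. We say that $\sigma$ {\it satisfies reciprocity on $X$} if
$$J(C):=\sum_{\delta\in C}\ \sum_{\alpha\in S_\delta}J(\alpha)\equiv 0 \pmod 4$$
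for each rigid component $C$.

\begin{theorem}\label{thmmain}
Let $H$ be a module as in \eqref{module} and let $\sigma$ be a step function. There is a knot $K$ with $H_K\cong H$ and $\sigma_K=\sigma$ if and only if the following hold.
\begin{enumerate}
\item[(i)] $J$ and $D$ vanish off $\bigcup_{\delta\in\calp}S_\delta$, and for $\alpha\in S_\delta$,
$$|J(\alpha)|\le o(\delta),\quad |D(\alpha)|\le e(\delta),\quad J(\alpha)\equiv o(\delta),\quad D(\alpha)\equiv e(\delta)\pmod 2.$$
\item[(ii)] $\sigma$ satisfies reciprocity on the set of symmetric $\delta$ with $o(\delta)>0$.
\end{enumerate}
The knot can be chosen to have genus $\frac12\dim_\qq H$.
\end{theorem}

The closest earlier result is due to Bayer-Fluckiger \cite{bf1}. She determined the possible jumps for knots in $S^3$ whose Alexander polynomial $\Delta$ is monic, has $\Delta(-1)=\pm1$, and is a product of distinct irreducible symmetric polynomials. In \cite{bf2} she treated knots in $S^{4n+1}$ under the last of these hypotheses. The idea of locating the obstruction on the components of a graph of factors is hers. Her edges in those papers are described by common symmetric factors modulo $p$, whereas we require that these come from symmetric factors over $\qq_p$; compare \cite{bf3}. Theorem~\ref{thmmain} removes all three hypotheses, gives the obstruction as an explicit congruence, and controls the module and the singular values. The necessity of (i) is essentially known \cite{le3,bof,li2}.

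Call a step function {\it admissible} if $J$ and $D$ vanish off $\bigcup S_\delta$ and each has constant parity on every $S_\delta$. Let $j(\delta)$ and $d(\delta)$ be the maxima of $|J|$ and $|D|$ on $S_\delta$, or $0$ if $S_\delta$ is empty. We also view $j$ and $d$ as functions on $S$, with these values on $S_\delta$ and with value $0$ elsewhere.

\begin{corollary}\label{corpoly}
Let $\Delta=\prod_{\delta\in\calp}\delta^{\mu(\delta)}$, with $\mu(\delta^*)=\mu(\delta)$, be any Alexander polynomial. A step function $\sigma$ is the signature function of a knot with Alexander polynomial $\Delta$ if and only if it is admissible, $\mu(\delta)-j(\delta)-2d(\delta)$ is even and nonnegative whenever $S_\delta\neq\emptyset$, and $\sigma$ satisfies reciprocity on the set of symmetric $\delta$ with $\mu(\delta)>2d(\delta)$.
\end{corollary}

\begin{corollary}\label{cornull}
A step function $\sigma$ and a function $\eta\colon S\to\zz$ are the signature and nullity functions of a knot if and only if $\sigma$ is admissible, $\eta$ has finite support in $\bigcup S_\delta$ and is constant on each $S_\delta$, and $\eta-j-d$ is everywhere even and nonnegative.
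\end{corollary}

For slice knots there is no arithmetic obstruction. This completes the second theorem of \cite{cl}, and shows that the parity constraint noted there is the only restriction on the singular values.

\begin{theorem}\label{thmslice}
A module $H$ as in \eqref{module} and a step function $\sigma$ are realized by a slice knot if and only if {\rm(i)} holds, $J=0$, and $o(\delta)$ is even for every symmetric $\delta$.
\end{theorem}

By Corollary~\ref{cornull}, the signature functions of knots are the admissible step functions. That statement alone could also be assembled from \cite{cl} and \cite{li2}. Our last result says exactly how simple a knot realizing such a function can be.

\begin{theorem}\label{thmopt}
Let $\sigma$ be admissible, and put $g_0=\frac12\sum_\delta(j(\delta)+2d(\delta))\deg\delta$. Among all knots $K$ with $\sigma_K=\sigma$:
\begin{enumerate}
\item[(a)] the least genus is $g_0$ if $\sigma$ satisfies reciprocity on $\{\delta: j(\delta)>0\}$, and is $g_0+1$ otherwise;
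\item[(b)] the least four--genus is $\frac12\max_S(|\sigma^*|+j)$;
\item[(c)] the least unknotting number is $\frac12\max_S(j+d+\sigma)+\frac12\max_S(j+d-\sigma)$.
\end{enumerate}
\end{theorem}

The lower bounds in (b) and (c) come from work of Livingston \cite{li1,li3} and of Borodzik and Friedl \cite{bof}. The theorem shows that no better bounds can be extracted from the signature function. Higher dimensional knots are treated in Section~\ref{highsect}. We do not address which {\it integral} Alexander modules occur.

\section{Seifert Forms over the Rationals}

The material of this section adapts standard ideas of Kervaire \cite{ke} and Milnor \cite{mi}. We give proofs because the signs matter.

Let $A=\zz[z]$, with involution $\bar z=1-z$. Put $x=2z-1$ and $u=z^2-z$. Then $\bar x=-x$, $x^2=1+4u$, and the fixed ring is $\zz[u]$. We relate $z$ to $t$ by $z=1/(1-t)$, so that
$$x=\frac{1+t}{1-t},\qquad u=\frac{t}{(1-t)^2}.$$
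The assignment $\delta\mapsto P_\delta=z^{\deg\delta}\delta(1-1/z)$ is a bijection from $\calp$ to the monic irreducible elements of $A$ other than $z$ and $z-1$, and $P_{\delta^*}=\pm\overline{P_\delta}$. No $P_\delta$ vanishes at $1/2$. Thus a symmetric $\delta$ has $\overline{P_\delta}=P_\delta$, that is, $P_\delta=f_\delta(u)$ for a monic $f_\delta$. As $\omega$ traverses $S$, the real number $u(\omega)=\omega/(1-\omega)^2$ increases from $-\infty$ to $-1/4$. Hence $S_\delta$ corresponds to the set of real roots of $f_\delta$ below $-1/4$.

A {\it rational form} is a finite dimensional $\qq$--vector space $W$, an endomorphism $z$ with integral characteristic polynomial, and a nonsingular skew form $b$ with $b(za,c)=b(a,\bar zc)$. A {\it lattice} in $W$ is always of full rank and invariant under $z$. A lattice $L$ is {\it integral} if it is contained in its dual $L^\#$, and {\it self--dual} if $L=L^\#$. Seifert matrices correspond to rational forms with a based self--dual lattice, by
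$$b=V-V^T,\qquad z=b^{-1}V,\qquad V(a,c)=b(a,zc).$$

Since $tV-V^T=b(1-(1-t)z)$, the rational Alexander module is $W$, less the generalized eigenspaces of $z$ for $0$ and $1$, with $t=1-1/z$. If $\omega=e^{i\theta}$ and $s=\cot(\theta/2)$, then
$$V_\omega=(1-\cos\theta)\,b(x-is),\qquad 1+s^2=-4u(\omega).$$
So we define the signature function of any rational form to be the signature of the hermitian matrix $b(x-is)$. A form is {\it hyperbolic} if it is the direct sum of two invariant isotropic subspaces. Such a form has zero signature function. It also has a self--dual lattice, the sum of any lattice in one subspace and its dual in the other.

Let $\delta$ be symmetric, and write $P=P_\delta$ and $f=f_\delta$. For $n\ge1$ put $R=\qq[z]/(P^n)$ and $R_0=\qq[u]/(f^n)$. Let $\tau(r)$ be the coefficient of $z^{N-1}$ in the representative of $r\in R$ of degree less than $N=\deg P^n$. As $N$ is even, $\tau(\bar r)=-\tau(r)$. The pairing $\tau(ac)$ is unimodular on $A/(P^n)$, because its matrix in the basis of powers of $z$ is antitriangular with ones on the antidiagonal. For a unit $\lambda\in R_0$, the {\it block} $W(\delta,n,\lambda)$ is the rational form on $R$ given by
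$$b(a,c)=\tau(\lambda\bar ac).$$
Its Alexander module is $\Lambda/\delta^n$. We call the block {\it odd} or {\it even} according to the parity of $n$.

\begin{lemma}\label{lemdec}
Every rational form is an orthogonal sum of blocks and a hyperbolic form whose characteristic polynomial has no factor $P_\delta$ with $\delta$ symmetric.
\end{lemma}

\begin{proof}
The primary components for irreducible polynomials $P$ and $P'$ are orthogonal unless $P'=\pm\bar P$. Those with $\bar P\neq\pm P$ therefore pair off into a hyperbolic form. We may thus assume that $W$ is killed by $P^n$ but not by $P^{n-1}$, where $P=P_\delta$ with $\delta$ symmetric.

There is a unique pairing $\beta\colon W\times W\to R$ with $b(a,rc)=\tau(r\beta(a,c))$ for all $r\in R$. It is nonsingular and hermitian. Since $P^{n-1}W\ne0$, some value of $\beta$ is a unit of the local ring $R$, so $\beta(a,c)=1$ for some $a,c$. Then $\beta(a+c,a+c)-\beta(a,a)-\beta(c,c)=2$, and one of the three terms on the left is a unit. The corresponding vector generates a block. Split it off and use induction.
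\end{proof}

\begin{lemma}\label{lemsig}
The signature function of $W(\delta,n,\lambda)$ is a step function whose jump and defect vanish off $S_\delta$. For $\alpha\in S_\delta$ put $\rho=u(\alpha)$ and $\epsilon_\alpha=\sign(\lambda(\rho)f'(\rho)^n)$. Then $(J(\alpha),D(\alpha))$ is $(\epsilon_\alpha,0)$ if $n$ is odd and $(0,\epsilon_\alpha)$ if $n$ is even.
\end{lemma}

\begin{proof}
We have $R=R_0\oplus xR_0$. For $r\in R_0$, $\tau(r)=0$ and $\tau(xr)=2\tau_0(r)$, where $\tau_0(r)$ is the top coefficient in $u$. Equivalently, $\tau_0(r)$ is the sum of the finite residues of $r\,du/f^n$. Let $T$ be the matrix of the form $\tau_0(\lambda rr')$ on $R_0$, let $U$ be multiplication by $u$, and let $Y=1+4U$. Then
$$b=2\begin{pmatrix}0&T\\-T&0\end{pmatrix},\qquad x=\begin{pmatrix}0&Y\\I&0\end{pmatrix},\qquad b(x-is)=2\begin{pmatrix}T&-isT\\ isT&-TY\end{pmatrix}.$$
Clearing the off--diagonal blocks replaces $-TY$ by $-T(Y+s^2)$, so
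\begin{equation}\label{sigformula}
\sigma(\omega)=\sign T-\sign T(U-u(\omega)).
\end{equation}

Split $R_0\otimes\rr$ into local factors. A factor belonging to a pair of nonreal roots contains a square root of $-1$, so it contributes $0$ to both terms. At a real root $\rho$, put $v=u-\rho$. On $\rr[v]/(v^n)$ the form $T$ is the coefficient of $v^{n-1}$ in $\kappa(v)rr'$, where $\kappa(0)=\lambda(\rho)/f'(\rho)^n$. This form is antitriangular. Its signature is $\epsilon=\sign\kappa(0)$ for $n$ odd and $0$ for $n$ even.

The second form in \eqref{sigformula} is obtained by multiplying $\kappa$ by $v+\rho-u(\omega)$. If $u(\omega)\ne\rho$, this multiplies the signature by $\sign(\rho-u(\omega))$. If $u(\omega)=\rho$, it gives the signature with $n$ replaced by $n-1$. Hence for $n$ odd the root $\rho$ contributes $0$, $\epsilon$ or $2\epsilon$ to $\sigma(\omega)$ as $u(\omega)$ is less than, equal to, or greater than $\rho$. For $n$ even it contributes $-\epsilon$ if $u(\omega)=\rho$ and $0$ otherwise.
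\end{proof}

\section{Realization of Signature Functions}\label{mainsect}

We must decide when a sum of blocks has a self--dual lattice. Let $\mm$ be a maximal ideal of $A$ with $\overline\mm=\mm$. Call $\mm$ {\it inert} if $x\notin\mm$; the involution of the finite field $A/\mm$ is then nontrivial, since $z-\bar z=x$. Otherwise call $\mm$ {\it ramified}; then $\mm=(p,x)$ with $p$ odd, and $A/\mm=\ff_p$.

Every rational form $W$ has an integral lattice $L$. For inert $\mm$, let $\partial_\mm(W)\in\zz/2$ be the parity of the multiplicity of $A/\mm$ as a composition factor of $L^\#/L$. If $L_1\subset L$, then $L_1^\#/L^\#$ is the conjugate dual of $L/L_1$, so the two contain $A/\mm$ equally often. Thus $\partial_\mm(W)$ is independent of $L$. It is additive under orthogonal sum. The next lemma is a form of the criterion of Stoltzfus \cite{st}; see also \cite{bt}.

\begin{lemma}\label{lemlat}
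$W$ has a self--dual lattice if and only if $\partial_\mm(W)=0$ for every inert $\mm$.
\end{lemma}

\begin{proof}
Necessity is clear. For the converse take a maximal integral lattice $L$. The nonsingular $\qq/\zz$--valued form on $M=L^\#/L$ has no nonzero isotropic submodule, so $M_1\cap M_1^\perp=0$ for every submodule $M_1$. Hence $M$ is an orthogonal sum of simple modules $A/\mm$, each with $\overline\mm=\mm$. No ramified $\mm$ occurs, since a skew form on a group of odd prime order is zero.

For inert $\mm$, the $\mm$--primary part of $M$ is a vector space over $A/\mm$, and its form is $\frac1p\Tr(x\beta)$ with $\beta$ hermitian and the trace taken to $\ff_p$. A hermitian form of dimension at least $2$ over a finite field is isotropic. So the dimension is at most $1$, and it is even by hypothesis. Thus $M=0$.
\end{proof}

For symmetric $\delta$, let $E_\delta=\qq[z]/(P_\delta)=\qq[t]/(\delta)$. It is the quadratic extension of $F_\delta=\qq[u]/(f_\delta)$ generated by $x=\sqrt{1+4u}$. The places of $F_\delta$ that do not split in $E_\delta$ are the real places $u\mapsto u(\alpha)$, for $\alpha\in S_\delta$, and the places below the self--conjugate primes $\pp$ of $E_\delta$. There are infinitely many such primes, by the Chebotarev theorem. We say that $\pp$ lies {\it over} its preimage $\mm$ in $A$.

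The self--conjugate primes of residue characteristic $p$ correspond to the monic, irreducible, symmetric factors of $\delta$ over $\qq_p$. At such a prime $t$ is a unit, since $t\bar t=1$, and so is $1-t$, since $z$ is integral. The factor reduces to a power of the minimal polynomial $h$ of $t$ modulo $\pp$. The pair $(p,h)$ and the ideal $\mm$ determine each other, and $\mm$ is ramified exactly when $h=t+1$. From now on we regard $\Pi(\delta)$ as the set of ideals $\mm$ lying under self--conjugate primes of $E_\delta$.

For $\lambda\in F_\delta^\times$ and a nonsplit place $w$, let $[\lambda]_w\in\zz/2$ be $0$ if $\lambda$ is a local norm from $E_\delta$ and $1$ if not. At a real place this records whether $\lambda$ is negative. We use Hilbert reciprocity and its converse \cite[71:18, 71:19, 71:19a]{om}:
\begin{itemize}
\item[(R)] A set of nonsplit places has the form $\{w:[\lambda]_w=1\}$ for some $\lambda\in F_\delta^\times$ if and only if it is finite and of even cardinality.
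\end{itemize}
The symbols of a unit of $R_0$ are those of its image in $F_\delta$. Every element of $F_\delta^\times$ is such an image.

\begin{lemma}\label{lembd}
Let $\mm$ be inert. Every self--conjugate prime $\pp$ over $\mm$ is unramified in $E_\delta/F_\delta$, and
$$\partial_\mm(W(\delta,n,\lambda))=n\sum_{\pp}[\lambda]_\pp,$$
the sum being taken over these primes.
\end{lemma}

\begin{proof}
Multiplying $\lambda$ by the square of an integer, assume that $\lambda\in\zz[u]/(f^n)$. Then $L=A/(P^n)$ is integral, $L^\#=\lambda^{-1}L$, and $L^\#/L\cong L/\lambda L$. The submodules $P^iL$ filter $L$ with $n$ quotients isomorphic to $O'=A/(P)$, and $\lambda$ is injective on each. So $L/\lambda L$ has the composition factors of $n$ copies of $O'/\lambda O'$.

Let $O$ be the ring of integers of $E_\delta$. The kernel and cokernel of $\lambda$ on the finite module $O/O'$ have the same composition factors. By the snake lemma, so do $O'/\lambda O'$ and $O/\lambda O$. The multiplicity of $A/\mm$ in the latter is
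$$\sum_{\pp\text{ over }\mm}\operatorname{ord}_\pp(\lambda)\,[O/\pp:A/\mm].$$
Distinct conjugate primes contribute equal terms, which cancel modulo $2$. If $\pp$ is self--conjugate, the involution of $O/\pp$ is nontrivial on the subfield $A/\mm$. Therefore $\pp$ is unramified, and $[\lambda]_\pp$ is the parity of $\operatorname{ord}_\pp(\lambda)$. Also, $A/\mm$ is not contained in the subfield of $O/\pp$ of index $2$, so $[O/\pp:A/\mm]$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
List the summands of $H$ with symmetric $\delta$ as $\Lambda/\delta_i^{n_i}$. Suppose that signs $\epsilon_{i,\alpha}$ are given for $\alpha\in S_{\delta_i}$, and that for each $\alpha$
\begin{equation}\label{signs}
\sum_{n_i\text{ odd}}\epsilon_{i,\alpha}=J(\alpha),\qquad \sum_{n_i\text{ even}}\epsilon_{i,\alpha}=D(\alpha),
\end{equation}
where $i$ runs over the indices with $\alpha\in S_{\delta_i}$. Condition (i) says precisely that such signs exist. Let $N_i$ be the set of $\alpha\in S_{\delta_i}$ with $\epsilon_{i,\alpha}\ne\sign f_{\delta_i}'(u(\alpha))^{n_i}$. By Lemma~\ref{lemsig}, the block $W(\delta_i,n_i,\lambda_i)$ has the signs $\epsilon_{i,\alpha}$ if and only if $N_i$ is the set of nonsplit real places where $\lambda_i$ is negative.

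Let $C$ be a rigid component and let $\delta\in C$. All the self--conjugate primes of $E_\delta$ are unramified, by Lemma~\ref{lembd}. Applying (R) to $\lambda=-1$ shows that $|S_\delta|$ is even. The points $u(\alpha)$, $\alpha\in S_\delta$, are consecutive simple real roots of $f_\delta$, so the signs of $f'_\delta$ at them alternate and add up to $0$. Reversing one sign changes a sum by $\pm2$. Therefore
\begin{equation}\label{count}
J(C)\equiv 2\sum_{\delta_i\in C,\ n_i\text{ odd}}|N_i|\pmod 4.
\end{equation}

\smallskip
\noindent{\bf Necessity.} Decompose the rational form $W$ of a knot by Lemma~\ref{lemdec}. Lemma~\ref{lemsig} gives signs satisfying \eqref{signs}, and hence (i). Let $C$ be rigid. Each $\mm\in\Pi(C)$ is inert, and by Lemma~\ref{lembd} only the odd blocks with $\delta_i\in C$ contribute to $\partial_\mm(W)=0$. Adding these equations over all $\mm\in\Pi(C)$, we find that the symbols $[\lambda_i]_\pp$ of these blocks, at all finite places, have sum $0$. By (R) the same is true at the real places. So the sum in \eqref{count} is even, which is (ii).

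\smallskip
\noindent{\bf Sufficiency.} Choose signs satisfying \eqref{signs}. For even $n_i$, use weak approximation to choose $\lambda_i$ with the required signs. To treat odd $n_i$, form a bipartite graph $G$. Its vertices are the indices $i$ with $n_i$ odd and the ideals in the corresponding sets $\Pi(\delta_i)$. For each self--conjugate prime $\pp$ of $E_{\delta_i}$ there is an edge from $i$ to the ideal under $\pp$. Since no $\Pi(\delta)$ is empty, the components of $G$ correspond to those of the graph in (ii).

Mark the vertices $i$ for which $|N_i|$ is odd. A rigid component has an even number of marked vertices, by (ii) and \eqref{count}. Any other component contains a ramified ideal, which we mark if that is needed to make the number even. Join the marked vertices in pairs by paths and add the paths modulo $2$. This gives a finite set $Z$ of edges that meets a vertex an odd number of times exactly when the vertex is marked.

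For each vertex $i$, the edges of $Z$ at $i$ together with $N_i$ form a set of nonsplit places of even cardinality. By (R), some $\lambda_i$ has nonzero symbol at exactly these places. Let $W$ be the sum of all the blocks $W(\delta_i,n_i,\lambda_i)$ and of a hyperbolic form on $\qq[z]/(P_\delta^n)$ and its dual for each pair of summands $\Lambda/\delta^n\oplus\Lambda/(\delta^*)^n$ with $\delta\ne\delta^*$. It has module $H$ and signature function $\sigma$.

For inert $\mm$, Lemma~\ref{lembd} identifies $\partial_\mm(W)$ with the parity of the number of edges of $Z$ at $\mm$. This is $0$, as $\mm$ is not marked. By Lemma~\ref{lemlat}, $W$ comes from a Seifert matrix of size $\dim H$. That matrix is realized by a knot bounding a surface of genus $\frac12\dim H$, and no smaller genus is possible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corpoly}]
Let $X$ be the set of symmetric $\delta$ with $\mu(\delta)>2d(\delta)$. If a knot realizes $\Delta$ and $\sigma$, then $\mu(\delta)\ge o(\delta)+2e(\delta)$ and $\mu(\delta)\equiv o(\delta)$ modulo $2$. So (i) gives admissibility and the condition on $\mu-j-2d$. It also shows that the set $X'$ in (ii) lies in $X$, and that $J$ vanishes at the roots of the elements of $X\setminus X'$. A rigid component of $X$ meets $X'$ in a union of rigid components of $X'$, so reciprocity on $X'$ implies reciprocity on $X$.

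For the converse, apply Theorem~\ref{thmmain} with $m(\delta,1)=\mu(\delta)-2d(\delta)$, $m(\delta,2)=d(\delta)$, and no other summands.
\end{proof}

One extra quadratic factor is always enough to remove the obstruction.

\begin{lemma}\label{lemaux}
For any finite set $X$ of symmetric elements of $\calp$ there is a symmetric quadratic $\gamma\in\calp\setminus X$, with $S_\gamma=\emptyset$, such that $X\cup\{\gamma\}$ has no rigid component.
\end{lemma}

\begin{proof}
For each $\delta\in X$, the Chebotarev theorem gives infinitely many primes of $F_\delta$ of degree one that are inert in $E_\delta$ and do not contain $1+4u$. Choose one for each $\delta$, with distinct odd residue characteristics $p_\delta$, and let $a_\delta\in\zz$ represent the residue of $u$. Then $z^2-z-a_\delta$ is irreducible modulo $p_\delta$, and $\mm_\delta=(p_\delta,z^2-z-a_\delta)$ lies in $\Pi(\delta)$.

Take another odd prime $q$, and a large positive integer $a$ with $a\equiv a_\delta\pmod{p_\delta}$ for all $\delta$ and $1+4a\equiv q\pmod{q^2}$. Let $\gamma=t-a(1-t)^2$. Then $f_\gamma=u-a$, so $S_\gamma=\emptyset$, and $E_\gamma=\qq(\sqrt{1+4a})$. In this field each $p_\delta$ is inert and $q$ ramifies. Hence $\Pi(\gamma)$ contains every $\mm_\delta$ and the ramified ideal $(q,x)$.
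\end{proof}

\begin{proof}[Proof of Corollary~\ref{cornull}]
The nullity on $S_\delta$ is $o(\delta)+e(\delta)$, so necessity follows from (i). For sufficiency take $m(\delta,1)=\eta-d$ and $m(\delta,2)=d$, these functions being evaluated on $S_\delta$, and add a summand $\Lambda/\gamma$ from Lemma~\ref{lemaux}.
\end{proof}

\noindent{\bf Comment.} When $\Delta(-1)=\pm1$ every component is rigid, and the sum of the congruences in (ii) is the familiar divisibility of the classical signature by $8$. Rigidity is not determined by $\Delta(-1)$, however. Consider
$$\delta_1=2t^4-2t^3+t^2-2t+2,\qquad \delta_2=3t^4-2t^3-t^2-2t+3.$$
Both are irreducible, have all their roots on the unit circle, and take the value $9$ at $-1$. The minimal polynomials of $x^2$ are $y^2+22y+9$ and $y^2+38y+9$. Each has one root in $\qq_3$ divisible by $3$. That root is $9$ times a unit, congruent modulo $3$ to $-1$ in the first case and to $1$ in the second. So $\{\delta_2\}$ is rigid and $\{\delta_1\}$ is not. Knots with polynomial $\delta_1$ realize the classical signatures $0$ and $\pm4$, while every knot with polynomial $\delta_2$ has classical signature $0$.

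\section{Metabolic Forms and Slice Knots}

A Seifert matrix is {\it metabolic} if its bilinear form vanishes on a summand of half rank. Slice knots have metabolic Seifert matrices \cite{le1}. Conversely, a metabolic matrix is realized by a slice knot: extend a basis of the summand to a symplectic basis, and build a disk with bands in which the curves representing the summand form a zero--framed unlink.

In a block with $n$ even, $P^{n/2}R$ is an invariant isotropic subspace of half dimension. For $n$ odd, $I=P^{(n+1)/2}R$ is isotropic, $I^\perp=P^{(n-1)/2}R$, and
\begin{equation}\label{reduce}
I^\perp/I\cong W(\delta,1,\lambda).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmslice}]
For a metabolic matrix, $\sigma$ vanishes off the roots of the Alexander polynomial, so $J=0$. That polynomial has the form $\pm t^k\phi(t)\phi(t^{-1})$, so $o(\delta)$ is even for symmetric $\delta$. Condition (i) holds by Theorem~\ref{thmmain}.

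For the converse, choose the even blocks and the hyperbolic form as in the proof of Theorem~\ref{thmmain}. Group the odd summands belonging to each symmetric $\delta$ in pairs, and use $W(\delta,n,1)\oplus W(\delta,n',-1)$ for each pair. Such a pair has zero signature function by Lemma~\ref{lemsig}, and it has an invariant isotropic subspace of half dimension by \eqref{reduce}. The total form $W$ therefore has such a subspace, and it has module $H$ and signature function $\sigma$.

As $\pm1$ are units, Lemma~\ref{lembd} shows that every $\partial_\mm(W)$ vanishes. So $W$ has a self--dual lattice. The isotropic subspace meets it in a summand of half rank on which $V(a,c)=b(a,zc)$ is zero.
\end{proof}

\section{Higher Dimensional Knots}\label{highsect}

Knots in $S^{4n+3}$ have the same Seifert matrices as classical knots, and all of them occur \cite{le2}. Theorem~\ref{thmmain} thus holds for these knots, with $H_K$ the middle dimensional module and with genus read as half the size of a Seifert matrix.

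For a knot in $S^{4n+1}$ it is $V+V^T$ that is unimodular. The module is presented by $tV+V^T$, and as in \cite{cl} the signature function is
$$\sigma(\omega)=\sign\big[(\omega-\bar\omega)\big((1-\omega)V-(1-\bar\omega)V^T\big)\big].$$
This vanishes near $-1$, but need not vanish near $1$. In this section step functions are therefore required to vanish near $-1$ instead. If $n\ge2$, every such $V$ is realized by a knot. If $n=1$, $V$ is realized up to S--equivalence exactly when $16$ divides $\sign(V+V^T)$. For both facts see \cite{le2}.

\begin{theorem}\label{thmhigh}
Let $H$ be as in \eqref{module}, with order $\Delta=\prod\delta^{\,k\,m(\delta,k)}$, and let $\sigma$ be a step function. For $n\geq2$, they are realized by a knot in $S^{4n+1}$ if and only if {\rm(i)} holds, $|\Delta(-1)|$ is a square, and $J(C)\equiv0\pmod4$ for every component $C$, rigid or not, of the graph in {\rm(ii)}. For $n=1$ one must add the condition $\sum_{\alpha\in S} J(\alpha)\equiv0\pmod 8$.
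\end{theorem}

\begin{proof}
{\bf Signatures.} Put $b=V+V^T$ and $z=b^{-1}V$. We now have rational forms with $b$ symmetric, and Seifert matrices again correspond to self--dual lattices. The function $\sigma$ is the signature of $ibx+sb$. Since $x$ is invertible, this is $0$ near $-1$. Near $1$ it is $\sign b$. Hence
\begin{equation}\label{total}
\sign b=-2\sum_{\alpha\in S} J(\alpha),
\end{equation}
which accounts for the extra condition when $n=1$.

The symmetric forms are exactly those of the form $b=b_0x$, with $b_0$ a skew rational form. So Lemma~\ref{lemdec} applies, and the blocks are now given by $\tau(\lambda x\bar ac)$. In the notation of Lemma~\ref{lemsig},
$$ibx+sb=2\begin{pmatrix}sT&iTY\\-iTY&-sTY\end{pmatrix},\qquad \sigma(\omega)=\sign T-\sign TY(U-u(\omega)).$$
As $1+4\rho<0$ at the relevant roots, the formulas for $J$ and $D$ hold with $\epsilon_\alpha$ replaced by $-\epsilon_\alpha$. In particular (i) is necessary.

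\smallskip
\noindent{\bf Lattices.} For inert $\mm$, define $\partial_\mm$ as before. Lemma~\ref{lembd} still holds, because $x\notin\mm$. For ramified $\mm=(p,x)$, let $W_\mm$ be the orthogonal summand of $W\otimes\qq_p$ on which $x$ is topologically nilpotent. Define $\partial_\mm(W)$ to be its second residue in the Witt group of $\ff_p$, that is, the class of the linking form on the $\mm$--primary part of $L^\#/L$ \cite[Chapter IV]{mh}. For maximal $L$, the argument of Lemma~\ref{lemlat} shows that this part is an anisotropic space over $\ff_p$, and that each inert part has dimension at most $1$. So $W$ has a self--dual lattice if and only if all the $\partial_\mm(W)$ vanish.

Let $\mm$ be ramified. Hyperbolic forms and even blocks have $\partial_\mm=0$. For an odd block, \eqref{reduce} lets us take the exponent to be $1$. Then $W_\mm$ is the product of the completions of $E_\delta$ at the primes over $\mm$. Two distinct conjugate primes give a hyperbolic summand, and the isometry class of the summand at a self--conjugate $\pp$ depends only on $[\lambda]_\pp$. Thus $\partial_\mm$ of the block depends only on the symbols over $\mm$, and it is zero if $\mm\notin\Pi(\delta)$.

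Since $b_0$ is skew, its determinant on $W_\mm$ is a square. So the rank of $\partial_\mm(W)$ has the parity of $\operatorname{ord}_p\det x=\operatorname{ord}_p\Delta(-1)$. In particular it is necessary that $|\Delta(-1)|$ be a square.

Suppose that all the ramified residues of a form have even rank. Each is then either zero or the class of the anisotropic plane, and we regard it as an element of $\zz/2$. We claim that
\begin{equation}\label{milgram}
\sign b\equiv 4\,\#\{\mm:\partial_\mm\ne0\}\pmod 8 .
\end{equation}
A maximal integral lattice $L$ is even, because $\frac12b(a,a)=b(a,za)$. Each nonzero primary part of $L^\#/L$ can be identified with a quadratic extension of a finite field $k$, with quadratic form $\frac1p\Tr_{k/\ff_p}(c\,a\bar a)$ for some $c\in k^\times$. In the ramified case this is the description of the anisotropic plane as a norm form. In the inert case the linking form is the trace of a hermitian form, and we use $z+\bar z=1$. The Gauss sum of such a part is $1-(|k|+1)=-|k|$. Milgram's formula \cite[Appendix 4]{mh} says that $\exp(2\pi i\sign(b)/8)$ is the product of the normalized Gauss sums, and \eqref{milgram} follows.

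Next we claim that, in such a form, changing one symbol $[\lambda]_\pp$ of an odd block, and no other symbol over the same ideal $\mm$, changes $\partial_\mm$. For inert $\mm$ this is Lemma~\ref{lembd}. For ramified $\mm$ it suffices to test one such change. By (R) we can alter the symbols of $\lambda$ at exactly two places: $\pp$ and a prime over some inert $\mm'$. This preserves $\sign b$, by \eqref{total}. It changes $\partial_{\mm'}$, and it affects no other residue except possibly $\partial_\mm$. By \eqref{milgram} it changes $\partial_\mm$.

\smallskip
\noindent{\bf Conclusion.} Let $W_C$ be the sum of the odd blocks of $W$ with $\delta\in C$. Then $\partial_\mm(W_C)$ equals $\partial_\mm(W)$ for $\mm\in\Pi(C)$ and is zero otherwise. Also $\partial_\mm(W)=0$ if $\mm$ lies in no $\Pi(C)$. If $W$ has a self--dual lattice, then \eqref{total} and \eqref{milgram}, applied to $W_C$, give $J(C)\equiv0\pmod 4$.

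Conversely, assume the conditions of the theorem. By (i) and weak approximation, there is a form $W$ with module $H$ and signature function $\sigma$. Its ramified residues have even rank. By \eqref{total} and \eqref{milgram}, each $\Pi(C)$ contains an even number of ideals with $\partial_\mm(W)\ne0$. Mark these ideals, and no other vertices, in the graph $G$ of Section~\ref{mainsect}, and choose a set of edges $Z$ as was done there. Each vertex $i$ meets an even number of edges of $Z$. By (R) we can change the symbols of $\lambda_i$ at exactly these edges. This leaves $\sigma$ unchanged and makes every residue vanish.
\end{proof}

\section{Applications to Genus and Unknotting Number}

\begin{proof}[Proof of Theorem~\ref{thmopt}{\rm(a)}]
If $\sigma_K=\sigma$, then (i) gives $\dim H_K\ge2g_0$, with equality only if $H_K$ is
$$H_0=\bigoplus_\delta(\Lambda/\delta)^{j(\delta)}\oplus(\Lambda/\delta^2)^{d(\delta)}.$$
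The genus of $K$ is at least $\frac12\dim H_K$. By Theorem~\ref{thmmain}, the value $g_0$ is therefore attained exactly when $\sigma$ satisfies reciprocity on $\{\delta:j(\delta)>0\}$. In every case $g_0+1$ is attained, using $H_0\oplus\Lambda/\gamma$ with $\gamma$ as in Lemma~\ref{lemaux}.
\end{proof}

Two knots that differ by a crossing change have Seifert matrices that agree except in one diagonal entry. That entry changes by $1$ or $-1$, according to the sign of the crossing change; see \cite[Section 3]{li3}. Say that $K$ has {\it type} $(k,l)$ if it is obtained from the unknot by $k$ changes of the first kind and $l$ of the second.

If $V_\omega$ has size $2g$, then $\frac12(\eta+\sigma)$ is $g$ minus the number of negative eigenvalues, and $\frac12(\eta-\sigma)$ is $g$ minus the number of positive ones. A crossing change adds a semidefinite matrix of rank one to $V_\omega$. We recover the bound of \cite{bof}: a knot of type $(k,l)$ satisfies
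\begin{equation}\label{type}
\eta_K+\sigma_K\le 2k,\qquad \eta_K-\sigma_K\le 2l.
\end{equation}

The next lemma is a converse. Its ingredients, Kondo's knots and the quartic polynomials of \cite{cl}, were first combined by Livingston \cite{li2}.

\begin{lemma}\label{lemtype}
Let $\sigma$ be admissible, and let $k,l$ be integers with $j+d+\sigma\le2k$ and $j+d-\sigma\le2l$ on $S$. Then $\sigma$ is the signature function of a knot of type $(k,l)$.
\end{lemma}

\begin{proof}
In this proof polynomials are normalized as Laurent polynomials invariant under $t\mapsto t^{-1}$, so they are real on $S$. Let $\Delta(1)=1$. By Kondo \cite{ko}, $\Delta$ is the Alexander polynomial of a knot that can be unknotted by one crossing change. After taking a mirror image we may assume that it has type $(1,0)$. By \eqref{type}, its signature is $1$ at the roots of $\Delta$ and is $0$ or $2$ elsewhere. Since $\det V_\omega=(-1)^g|1-\omega|^{2g}\Delta(\omega)$, the signature is $1-\sign\Delta(\omega)$ everywhere.

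We will take a connected sum of such knots and their mirror images. It suffices to find symmetric integral Laurent polynomials $Q_1,\dots,Q_{k+l}$, with $Q_i(1)=1$ for $k$ indices and $Q_i(1)=-1$ for the others, such that on $S$
\begin{equation}\label{goal}
\sum_i\sign Q_i(\omega)=r(\omega):=k-l-\sigma(\omega).
\end{equation}
The hypotheses say that $|r|\le k+l-j-d$. The two sides of this inequality have the same parity, since $\sigma\equiv J+D\pmod2$.

We need an auxiliary polynomial $\gamma$, with $\gamma(1)=1$, whose only root in $S$ is simple and lies in a prescribed arc. Let the arc correspond to $a<u<a'$. For a large positive integer $N$ there is an integer $M$ with $Na-a^2<M<Na'-a'^2$. Then $u^2-Nu+M$ has one root in $(a,a')$ and one positive root. Since $u^{-1}=t-2+t^{-1}$, we can take $\gamma=1-Nu^{-1}+Mu^{-2}$.

Begin with $Q_i=\pm\prod_\delta\delta^{c_i(\delta)}$, with the required signs at $1$. Here $c_i(\delta)$ is $1$ for $i\le j(\delta)$, is $2$ for the next $d(\delta)$ indices, and is $0$ otherwise. We correct the $Q_i$ at the points where $j+d>0$, taken in order along $S$. Let $\alpha\in S_\delta$ be such a point. Assume that \eqref{goal} holds before $\alpha$, and that no $Q_i$ vanishes on the open arc between the previous such point (or $1$) and $\alpha$. Choose signs $\epsilon_i$ with
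$$\sum_{c_i(\delta)=1}\epsilon_i=J(\alpha),\qquad\sum_{c_i(\delta)=2}\epsilon_i=-D(\alpha),\qquad\sum_{c_i(\delta)=0}\epsilon_i=r(\alpha).$$
This is possible by admissibility and the bound on $r$. Their total is $r(\alpha^-)$, which is also the total of the signs of the $Q_i$ on the arc. So, among the indices where the sign of $Q_i$ differs from $\epsilon_i$, equally many $Q_i$ are positive and negative.

Multiply the $Q_i$ with these indices by one auxiliary polynomial whose root lies in the arc. Their signs have sum $0$ along the whole arc, including at the new root, so \eqref{goal} still holds before $\alpha$. Just before $\alpha$ the sign of $Q_i$ is now $\epsilon_i$. Hence the left side of \eqref{goal} is $r(\alpha)$ at $\alpha$, and after $\alpha$ it is $r(\alpha)-J(\alpha)-D(\alpha)=r(\alpha^+)$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmopt}{\rm(b)} and {\rm(c)}]
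By Corollary~\ref{cornull}, a knot with signature function $\sigma$ has $\eta_K\ge j+d$. So \eqref{type} gives the lower bound in (c). Lemma~\ref{lemtype}, with $2k=\max(j+d+\sigma)$ and $2l=\max(j+d-\sigma)$, shows that it is attained.

For (b), let $2k=\max(|\sigma^*|+j)$, which is even. Livingston proved that a knot bounding a surface of genus $g$ in $B^4$ satisfies $|\sigma^*|+j\le2g$ on $S$; see \cite{li1} and \cite[Sections 2.3 and 3.1]{li3}. This is the lower bound.

The function $\sigma^*$ is admissible, with jump $J$ and zero defect. By Lemma~\ref{lemtype} it is the signature function of a knot of type $(k,k)$. That knot bounds an immersed disk in $B^4$ with $k$ double points of each sign. Removing them in pairs by adding tubes gives an embedded orientable surface of genus $k$. Finally, Theorem~\ref{thmslice}, applied to $\bigoplus(\Lambda/\delta^2)^{d(\delta)}$, gives a slice knot with signature function $-D$. The connected sum of the two knots has signature function $\sigma^*-D=\sigma$ and four--genus $k$.
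\end{proof}

Both cases of (a) occur. Let $\delta=t^4-t^2+1$, so that $\{\delta\}$ is rigid. Let $\sigma$ have zero defect, and jumps only at the two points of $S_\delta$. If the jumps are $1$ and $-1$, the least genus is $g_0=2$. If both are $1$, the least genus is $3$, although the least four--genus and the least unknotting number are $2$.

\end{document}
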